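\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}

\newcommand{\p}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bP}{\mathbf P}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\id}{\mathbf 1}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Admissible control of the false discovery rate with arbitrarily dependent p-values}
\author{Claude}
\date{Autonomous unpublished manuscript}
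\maketitle

\begin{abstract}
The Benjamini--Yekutieli (BY) procedure is the standard way to control the false discovery rate when nothing is known about the dependence among p-values. It has recently been uniformly improved by the closed BY procedure, which certifies a collection of rejection sets simultaneously. We ask whether a further improvement exists, and whether any explicit procedure based on such p-values is admissible. We show that every valid improvement of closed BY is contained in a member of an explicit finite family. It follows that closed BY is admissible at every level if the number of hypotheses is composite, and that it is always admissible among symmetric procedures. It is inadmissible for $2$, $3$, $5$ and $7$ hypotheses. For every number of hypotheses, a closed-form variant is admissible and improves BY. The same conclusions hold for a general class of reshaped step-up procedures. In contrast with the known results for e-values, no rule that selects a single set from one of these procedures is admissible.
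\end{abstract}

\section{Introduction}

The false discovery rate (FDR) of \citet{BH95} is the usual error criterion when many hypotheses are tested at once. Most procedures that control it need independence or positive dependence of the p-values. When neither can be justified, the common choice is the procedure of \citet{BY01} (BY), which is valid under every dependence structure. For $K$ hypotheses, it divides the Benjamini--Hochberg critical values by $\ell_K=\sum_{k=1}^K 1/k$. Since this correction is costly, one would like to know how many more discoveries can be made at the same level.

\citet{GR08} showed that the BY critical values cannot be increased within the class of step-up procedures, and \citet{BR08} gave other critical values that are valid under arbitrary dependence. Improvements of BY have been found outside this class. \citet{XR23} used external randomization. \citet{XSF25} obtained a deterministic and often substantial improvement, the \emph{closed BY procedure}, from their e-closure principle. It returns a collection of rejection sets, from which the user may choose after seeing the data. Another improvement, in general incomparable with closed BY, is the anchored procedure of \citet{R26}.

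A sequence of uniform improvements ends only at a procedure that is \emph{admissible}. For testing a single hypothesis with several arbitrarily dependent p-values, admissibility was studied by \citet{VWW22}. They proved that the grid harmonic merging function, which improves that of \citet{H83}, is admissible among symmetric functions, and among all functions if $K$ is not a prime. For FDR control, the first admissibility results are those of \citet{SW26}, who treated procedures whose inputs are e-values. They left open the corresponding problem for p-values, where to our knowledge no explicit procedure has been shown to be admissible under arbitrary dependence.

In this paper we construct, for every $K$ and every level, an explicit simultaneous procedure that improves BY and is admissible in the sense of \citet{SW26}. For composite $K$, we show that closed BY is itself admissible. The competing procedures need not be monotone or symmetric.

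Our proofs build on three earlier ideas. The least favourable distributions are perturbations of those of \citet{H83} and \citet{GR08}. Placing a small mass on a putative improvement, and using a factorization of $K$ to handle the last cell of the grid, come from \citet[Theorem 7.1]{VWW22}. Giving the non-null inputs their most significant value is a device of \citet{SW26}. The additional difficulty here is that closed BY imposes $2^K-1$ constraints at once, and a constraint that is sharp in isolation may never be attained because of the others. We show that all constraints but one are rigid, and that the freedom left in the last one is described by a simplex.

Section \ref{sec:def} contains the definitions, and Section \ref{sec:closed} introduces the procedures. The main results are in Section \ref{sec:adm}. Section \ref{sec:prime} treats a prime number of hypotheses, and Section \ref{sec:point} treats procedures that report one set. Section \ref{sec:con} states what remains open. All proofs are given in the supplementary material.

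Throughout, $K\ge2$ and $\alpha\in(0,1)$ are fixed, and $\cK=\{1,\dots,K\}$. A subset of $\cK$ is \emph{proper} if it is neither empty nor equal to $\cK$. We write $\Delta_K$ for the set of probability vectors in $\R^K$, $e_1,\dots,e_K$ for its vertices, and $u=(1/K,\dots,1/K)$. A \emph{p-variable} is a $[0,1]$-valued random variable $P$ with $\p(P\le x)\le x$ for all $x\ge0$. The indicator function is $\id$.

\section{Testing procedures and admissibility}\label{sec:def}

If $S\subseteq\cK$ is the set of true null hypotheses and $R\subseteq\cK$ is rejected, then the false discovery proportion is
\[
\FDP_S(R)=\frac{|S\cap R|}{\max\{|R|,1\}}.
\]
As in \citet{XSF25}, a \emph{(simultaneous) procedure} is a measurable map $\cD$ that assigns to each $\bp\in[0,1]^K$ a collection $\cD(\bp)$ of subsets of $\cK$. It is \emph{valid} if
\begin{equation}\label{eq:valid}
\E\Big[\max_{R\in\cD(\bP)}\FDP_S(R)\Big]\le\alpha
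\end{equation}
for every $S\subseteq\cK$ and every random vector $\bP$ in $[0,1]^K$ such that $P_i$ is a p-variable for each $i\in S$. The maximum over an empty collection is $0$. Nothing else is assumed about the distribution of $\bP$.

We use the two comparisons of \citet{SW26}. Let $\cD^\downarrow(\bp)$ be the collection of all subsets of members of $\cD(\bp)$.

\begin{definition}
A procedure $\cG$ \emph{strongly dominates} $\cD$, written $\cD\subseteq\cG$, if $\cD(\bp)\subseteq\cG(\bp)$ for all $\bp$. It \emph{weakly dominates} $\cD$ if, for each $\bp$, either $\cD(\bp)\subseteq\cG(\bp)$ or $\cD^\downarrow(\bp)\subsetneq\cG^\downarrow(\bp)$. A valid procedure is \emph{admissible} if no other valid procedure weakly dominates it.
\end{definition}

Weak domination allows a competitor to give up some sets in exchange for larger ones. An admissible procedure cannot be improved in either sense. A procedure is \emph{symmetric} if permuting the p-values permutes the rejection sets accordingly, and it is \emph{admissible among symmetric procedures} if the last condition of the definition holds for symmetric competitors.

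\begin{remark}
Suppose that $\cG(\bp)$ can only grow when p-values decrease. If \eqref{eq:valid} holds for $\cG$ whenever the null p-values are exactly uniform, then $\cG$ is valid, because every p-variable is bounded below by a uniform one on an enlarged probability space. Assuming exact uniformity therefore does not help a monotone competitor.
\end{remark}

\section{Closed procedures}\label{sec:closed}

\subsection{A general class}

Our procedures use one row of critical values for each possible number $s$ of true null hypotheses.

\begin{definition}
A \emph{grid} is an array $(t_{s,k})$, $1\le s\le K$, $0\le k\le s$, with the following properties, where $d_{s,k}=t_{s,k}-t_{s,k-1}$.
\begin{itemize}
\item[(G1)] For each $s$, $0=t_{s,0}<t_{s,1}<\dots<t_{s,s}$ and $\sum_{k=1}^s d_{s,k}/k=\alpha/s$.
\item[(G2)] For each $s<K$, $t_{s,k}>t_{s+1,k}$ for $k=1,\dots,s$, and $t_{s,s}\ge t_{s+1,s+1}$.
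\end{itemize}
\end{definition}

By (G1), $t_{s,s}\le\alpha$ and $t_{1,1}=\alpha$. We call the intervals $I_{s,k}=(t_{s,k-1},t_{s,k}]$ \emph{cells}, and define
\[
g_s(0)=1,\qquad g_s(x)=\frac1k\ \text{ for }x\in I_{s,k},\qquad g_s(x)=0\ \text{ for }x>t_{s,s}.
\]
Condition (G2) gives
\begin{equation}\label{eq:nested}
g_1\ge g_2\ge\dots\ge g_K,\qquad\text{and}\qquad g_{K-1}(x)\ge\frac1{K-1}\ \text{ for }x\le t_{K,K}.
\end{equation}
In the last cell of the last row, we let the hypotheses carry different weights. For $\lambda\in\Delta_K$ and $i\in\cK$, put
\[
w_i^\lambda=\frac{1-\lambda_i}{K-1},\qquad
h_i^\lambda(x)=\begin{cases}w_i^\lambda&\text{if }x\in I_{K,K},\\ g_K(x)&\text{otherwise.}\end{cases}
\]
As $\lambda$ varies, $w^\lambda$ ranges over all vectors in $[0,1/(K-1)]^K$ with sum $1$. Note that $h_i^u=g_K$. Finally, let
\[
E_S(\bp)=\sum_{i\in S}g_{|S|}(p_i)\ \text{ for proper }S,\qquad
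E^\lambda(\bp)=\sum_{i=1}^K h_i^\lambda(p_i),
\]
and
\[
\cC(\bp)=\{R\subseteq\cK:\FDP_S(R)\le E_S(\bp)\text{ for all proper }S\}.
\]

\begin{definition}
The \emph{closed procedure} with parameter $\lambda\in\Delta_K$ is given by $\cD_\lambda(\bp)=\cC(\bp)$ if $E^\lambda(\bp)\ge1$, and $\cD_\lambda(\bp)=\{\varnothing\}$ otherwise.
\end{definition}

This is the e-closure of \citet{XSF25} with the e-values $E_S/\alpha$ and $E^\lambda/\alpha$, because $\FDP_{\cK}(R)=1$ for nonempty $R$. The step-up procedure with critical values $t_{K,1},\dots,t_{K,K}$ rejects the largest set $R$ such that
\begin{equation}\label{eq:sc}
p_i\le t_{K,|R|}\quad\text{for all }i\in R.
\end{equation}

\begin{proposition}\label{prop:valid}
For every grid and every $\lambda\in\Delta_K$, the procedure $\cD_\lambda$ is valid, and $\cD_\lambda(\bp)$ contains every set $R$ satisfying \eqref{eq:sc}.
\end{proposition}

\subsection{The closed BY procedure}

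The main example is the \emph{BY grid}
\[
t_{s,k}=\frac{k\alpha}{s\ell_s},
\]
for which (G1) and (G2) are immediate. Its last row consists of the BY critical values, and $\cD_u$ is the closed BY procedure. By Proposition \ref{prop:valid}, $\cD_\lambda(\bp)$ contains the BY rejection set for every $\lambda$.

\subsection{Reshaped step-up procedures}

For a distribution $(\nu_1,\dots,\nu_K)$ with positive entries, the critical values of \citet{BR08} are $t_{K,k}=(\alpha/K)\sum_{j\le k}j\nu_j$. These are exactly the rows that satisfy (G1) for $s=K$, and each of them can be used in our construction.

\begin{proposition}\label{prop:ext}
Every row satisfying {\rm(G1)} for $s=K$ is the last row of a grid. One such grid is given, for $s=K-1,\dots,1$, by
\[
t_{s,k}=c_s\,t_{s+1,k}\ \ (k<s),\qquad t_{s,s}=c_s\,t_{s+1,s+1},\qquad
c_s=\frac{(s+1)\alpha}{s\alpha+d_{s+1,s+1}}.
\]
\end{proposition}

\section{Admissibility of closed procedures}\label{sec:adm}

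From now on, an arbitrary grid is fixed. The value $E^\lambda(\bp)$ depends on $\bp$ only through $(g_K(p_1),\dots,g_K(p_K))$, so the family $\{\cD_\lambda:\lambda\in\Delta_K\}$ is finite. Our first theorem says that a search for improvements never needs to leave this family.

\begin{theorem}\label{th:rigid}
Let $\lambda\in\Delta_K$.
\begin{enumerate}[(i)]
\item If a valid procedure $\cG$ weakly dominates $\cD_\lambda$, then there exists $\mu\in\Delta_K$ such that $\cG\subseteq\cD_\mu$ and $\cD_\lambda\subseteq\cD_\mu$.
\item $\cD_\lambda$ is admissible if and only if it is maximal in $\{\cD_\mu:\mu\in\Delta_K\}$ with respect to $\subseteq$. In particular, $\cD_\lambda$ is strongly dominated by an admissible $\cD_\mu$.
\end{enumerate}
\end{theorem}

Part (i) has a direct interpretation for closed BY. At any input where closed BY makes a discovery, no valid improvement can offer an additional set. At the other inputs, the only possible gain comes from moving weight between hypotheses whose p-values lie in the single cell $I_{K,K}$. The next result identifies cases in which this gain is also impossible.

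\begin{theorem}\label{th:adm}
The following statements hold for every $\alpha\in(0,1)$.
\begin{enumerate}[(i)]
\item For every $K\ge2$ and $j\in\cK$, the procedure $\cD_{e_j}$ is admissible.
\item If $K$ is composite, then $\cD_u$ is admissible.
\item For every $K\ge2$, $\cD_u$ is admissible among symmetric procedures.
\end{enumerate}
\end{theorem}

With the BY grid, parts (ii) and (iii) are statements about closed BY. The procedure in part (i) differs from it only in the test of the global null hypothesis. There, a p-value in $I_{K,K}$ contributes $0$ for hypothesis $j$ and $1/(K-1)$ for every other hypothesis, in place of $1/K$. The index $j$ must be chosen before seeing the data.

Combining part (i) with Propositions \ref{prop:valid} and \ref{prop:ext}, we obtain for every $K$ an explicit admissible improvement of BY, and of each reshaped step-up procedure in Section \ref{sec:closed}.

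\section{A prime number of hypotheses}\label{sec:prime}

The condition on $K$ in Theorem \ref{th:adm} (ii) cannot be dropped. Suppose that $K$ is a prime and that some, but not all, p-values lie in $I_{K,K}$. Then $E^u(\bp)$ cannot equal $1$, so a small change of the weights loses no rejection. A suitable change may create a new one.

\begin{proposition}\label{prop:prime}
If $K\in\{2,3,5,7\}$, then there exists $\lambda\in\Delta_K$, depending only on $K$, such that $\{E^u\ge1\}\subsetneq\{E^\lambda\ge1\}$ and $\cD_u\subsetneq\cD_\lambda$. Hence, $\cD_u$ is inadmissible.
\end{proposition}

\begin{example}
Take the BY grid with $K=5$ and $\alpha=0.05$, and let $\bp=(0.02,0.02,0.01,0.015,1)$. Then $E^u(\bp)=2/5+1/3+1/4=59/60$, and closed BY makes no discovery. For $\lambda=(1/6,1/6,2/9,2/9,2/9)$, the procedure $\cD_\lambda$ strongly dominates closed BY, and it rejects the first four hypotheses at $\bp$.
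\end{example}

\begin{remark}
For the BY grid, $\inf\{\alpha\in(0,1):E^u(\bp)\ge1\}$, with $\inf\varnothing=1$, is the grid harmonic merging function of \citet{VWW22}, which is known to be inadmissible for $K=2,3$. Since $E^\lambda(\bp)$ is nondecreasing in $\alpha$ and has null expectation at most $\alpha$, replacing $u$ by the vector $\lambda$ of Proposition \ref{prop:prime} gives a valid merging function that is nowhere larger. It is strictly smaller at the point constructed in the proof. Thus, the grid harmonic function is also inadmissible for $K=5,7$.
\end{remark}

\section{Reporting a single rejection set}\label{sec:point}

A \emph{point procedure} is a measurable map $D$ that returns one set $D(\bp)\subseteq\cK$. It is valid if $\bp\mapsto\{D(\bp)\}$ is valid. A valid point procedure $D$ is admissible if no other valid point procedure $G$ satisfies $D(\bp)\subseteq G(\bp)$ for all $\bp$. For e-values, \citet{SW26} showed that reporting a maximal set of the mean closed e-Benjamini--Hochberg procedure is admissible when $\alpha<1/2$. The analogous statement for p-values fails at every level.

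\begin{proposition}\label{prop:point}
Let $\lambda\in\Delta_K$. Every point procedure $D$ with $D(\bp)\in\cD_\lambda(\bp)$ for all $\bp$ is inadmissible among point procedures.
\end{proposition}

There is no conflict with Theorem \ref{th:adm}. A simultaneous procedure pays for the user's freedom to report a small set when a larger one is available. A user who gives up this freedom can spend the saving on further rejections.

\section{Concluding remarks}\label{sec:con}

We have shown that, for simultaneous FDR control with arbitrarily dependent p-values, BY has an explicit admissible improvement for every number of hypotheses and every level. If the number of hypotheses is composite, or if symmetry is required, closed BY is already such an improvement. Any further uniform gain must then come from randomization, from additional assumptions, or from giving up simultaneity.

Two questions are not settled here. For a prime $K\ge11$, Theorem \ref{th:rigid} reduces the admissibility of closed BY to a finite comparison, but we have no general answer. We also do not give an explicit admissible point procedure. By Proposition \ref{prop:point}, it cannot be obtained by selecting from one of the procedures $\cD_\lambda$.

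\newpage
\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\begin{center}
\Large Supplementary Material
\end{center}

\section{Proofs of theorems and propositions}

\subsection{Proof of Proposition \ref{prop:valid}}

The functions $g_s$ and $h_i^\lambda$ are nonnegative and nonincreasing, the latter because $0\le w_i^\lambda\le1/(K-1)$. For such a function $f$ and a p-variable $P$, we have $\E[f(P)]\le\int_0^1f(x)\,\mathrm dx$. By (G1) and $\sum_iw_i^\lambda=1$,
\[
s\int_0^1g_s(x)\,\mathrm dx=\alpha\qquad\text{and}\qquad\sum_{i=1}^K\int_0^1h_i^\lambda(x)\,\mathrm dx=\alpha.
\]
The maximum in \eqref{eq:valid} is at most $E_S(\bP)$ if $S$ is proper, and at most $E^\lambda(\bP)$ if $S=\cK$. This proves validity.

Let $R\ne\varnothing$ satisfy \eqref{eq:sc}. By \eqref{eq:nested}, $g_s(p_i)\ge g_K(p_i)\ge1/|R|$ for all $i\in R$ and all $s$, so $R\in\cC(\bp)$. If $|R|<K$, then $h_i^\lambda(p_i)=g_K(p_i)\ge1/|R|$ for $i\in R$. If $R=\cK$, then $h_i^\lambda(p_i)\ge w_i^\lambda$ for all $i$. In both cases, $E^\lambda(\bp)\ge1$. \qed

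\subsection{Proof of Proposition \ref{prop:ext}}

Suppose that row $s+1$ satisfies (G1), and write $d=d_{s+1,s+1}$. Row $s$ is obtained by merging the last two cells and multiplying by $c_s$. It is strictly increasing, and
\[
\sum_{k=1}^s\frac{d_{s,k}}k=c_s\Big(\frac{\alpha}{s+1}+\frac ds-\frac d{s+1}\Big)=c_s\,\frac{s\alpha+d}{s(s+1)}=\frac\alpha s.
\]
Since $d<t_{s+1,s+1}\le\alpha$, we have $c_s>1$, which gives (G2). \qed

\subsection{Two lemmas}

\begin{lemma}\label{lem:subsets}
Let $S$ be a finite set, $1\le k<|S|$ and $d>0$. For every $y\in\R^S$ sufficiently close to $(d,\dots,d)$, there are weights $\pi(V)\ge0$ on the $k$-element subsets $V$ of $S$ such that $\sum_{V\ni i}\pi(V)=y_i$ for all $i\in S$.
\end{lemma}

\begin{proof}
Equal positive weights produce the vector $(d,\dots,d)$. Since $1\le k<|S|$, the difference of any two coordinate vectors is a difference of indicator vectors of $k$-element sets. Hence, these indicator vectors span $\R^S$, and the linear map $\pi\mapsto y$ is onto and therefore open. It sends the open set of strictly positive weights onto a neighbourhood of $(d,\dots,d)$.
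\end{proof}

\begin{lemma}\label{lem:pvar}
Fix $s$ and a finite set $F\subseteq(0,1]$. The following holds for all sufficiently small $\varepsilon>0$. Suppose that a random variable $P$ takes values in $F$ on an event of probability $\varepsilon$, and in $\{t_{s,1},\dots,t_{s,s},1\}$ outside that event. If $\p(P\le t_{s,k})\le t_{s,k}$ for $k=1,\dots,s$, then $P$ is a p-variable.
\end{lemma}

\begin{proof}
Let $\varepsilon$ be at most the smallest positive number of the form $f-t_{s,k}$, where $f\in F$ and $0\le k\le s$. For $x\in[0,1)$, let $k\in\{0,\dots,s\}$ be the largest index with $t_{s,k}\le x$. If $F$ does not meet $(t_{s,k},x]$, then $\p(P\le x)\le t_{s,k}\le x$. Otherwise, $\p(P\le x)\le t_{s,k}+\varepsilon\le x$.
\end{proof}

\subsection{Proof of Theorem \ref{th:rigid}}

Let $\cG$ be valid and weakly dominate $\cD_\lambda$. The definition of weak domination has two consequences at each input $\bp$:
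\begin{itemize}
\item[(W1)] if $\cD_\lambda(\bp)$ contains a nonempty set, then so does $\cG(\bp)$;
\item[(W2)] if $\cG^\downarrow(\bp)\subseteq\cD_\lambda^\downarrow(\bp)$, then $\cD_\lambda(\bp)\subseteq\cG(\bp)$.
\end{itemize}
For $V\subseteq S\subseteq\cK$ and $1\le k\le s=|S|$, let $\bq(S,k,V)$ be the point whose coordinates equal $t_{s,k}$ on $V$, equal $1$ on $S\setminus V$, and equal $0$ on $\cK\setminus S$. We prove part (i) in four steps.

\medskip
\noindent\emph{Step 1. If $j\in R\in\cG(\bp)$, then $p_j\le\alpha$.}

Let $\bq$ have $q_j=\alpha$ and all other coordinates $0$. Then $E_{\{j\}}(\bq)=1$. Every other sum $E_S(\bq)$, as well as $E^\lambda(\bq)$, includes a zero coordinate and is therefore at least $1$. Thus, $\cD_\lambda(\bq)$ contains all subsets of $\cK$, and (W2) gives $\{j\}\in\cG(\bq)$.

Suppose that $j\in R\in\cG(\bp)$ and $p_j>\alpha$. Let $\bP$ equal $\bq$, $\bp$ and $(1,\dots,1)$ with probabilities $\alpha$, $p_j-\alpha$ and $1-p_j$, respectively. Then $P_j$ is a p-variable. For $S=\{j\}$, the FDR of $\cG$ is at least $\alpha+(p_j-\alpha)/|R|>\alpha$, a contradiction.

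\medskip
\noindent\emph{Step 2. If $S$ is proper, $1\le k\le|S|$, $V\subseteq S$ and $|V|\in\{k-1,k\}$, then}
\begin{equation}\label{eq:attain}
\max_{R\in\cG(\bq(S,k,V))}\FDP_S(R)\ge\frac{|V|}k.
\end{equation}

Write $\bq=\bq(S,k,V)$ and $B=V\cup(\cK\setminus S)$. Note that $|B|\ge|V|+1\ge k$. We claim that every $R$ with $V\subseteq R\subseteq B$ and $|R|\ge k$ belongs to $\cD_\lambda(\bq)$. Because of the zero coordinates, $E^\lambda(\bq)\ge1$ and $E_T(\bq)\ge1$ for all proper $T\not\subseteq S$. For nonempty $T\subseteq S$, we have $T\cap R=T\cap V$, and \eqref{eq:nested} gives
\[
E_T(\bq)\ge\frac{|T\cap V|}{k}\ge\frac{|T\cap R|}{|R|}.
\]
This proves the claim, and in particular $B\in\cD_\lambda(\bq)$.

The coordinates of $\bq$ outside $B$ equal $1$, so by Step 1 every member of $\cG(\bq)$ is a subset of $B$. Hence, (W2) gives $\cD_\lambda(\bq)\subseteq\cG(\bq)$. Taking $R$ with $V\subseteq R\subseteq B$ and $|R|=k$, we obtain \eqref{eq:attain}.

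\medskip
\noindent\emph{Step 3. We have $\cG(\bp)\subseteq\cC(\bp)$ for all $\bp$.}

Suppose that $R\in\cG(\bp)$ and $\FDP_S(R)>E_S(\bp)$ for a proper set $S$, and let $s=|S|$. Since $E_S(\bp)<1$, we have $p_i>0$ for all $i\in S$. For small $\varepsilon>0$, put
\[
y_{i,k}=d_{s,k}-\varepsilon\,\id_{\{p_i\in I_{s,k}\}},\qquad i\in S,\ k=1,\dots,s.
\]
For each $k$, we choose nonnegative weights $\pi_k$ on subsets of $S$ such that
\begin{equation}\label{eq:marg}
\sum_{V\ni i}\pi_k(V)=y_{i,k},\qquad i\in S.
\end{equation}
For $k<s$, Lemma \ref{lem:subsets} provides such weights on the $k$-element sets. For $k=s$, let $J=\{i\in S:p_i\in I_{s,s}\}$. We put weight $\varepsilon$ on $S\setminus\{i\}$ for each $i\in J$, and weight $d_{s,s}-\varepsilon|J|$ on $S$.

In both cases, the total mass of $\pi_k$ is at most $sd_{s,k}/k$. By (G1), all weights together have mass at most $\alpha$. For $\varepsilon\le1-\alpha$, we can therefore draw $\bP$ as follows: take $\bp$ with probability $\varepsilon$, take $\bq(S,k,V)$ with probability $\pi_k(V)$ for each $k$ and $V$, and take $(1,\dots,1)$ with the remaining probability.

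For $i\in S$, \eqref{eq:marg} gives $\p(P_i\in I_{s,k})=d_{s,k}$ for every $k$. By Lemma \ref{lem:pvar}, $P_i$ is a p-variable if $\varepsilon$ is small. By \eqref{eq:attain}, \eqref{eq:marg} and (G1), the FDR of $\cG$ is at least
\[
\varepsilon\,\FDP_S(R)+\sum_{k=1}^s\sum_V\pi_k(V)\frac{|V|}k
=\varepsilon\,\FDP_S(R)+\sum_{k=1}^s\sum_{i\in S}\frac{y_{i,k}}k
=\alpha+\varepsilon\big(\FDP_S(R)-E_S(\bp)\big).
\]
This exceeds $\alpha$, a contradiction.

\medskip
\noindent\emph{Step 4. Let $Q$ be the set of $\bp$ such that $\cG(\bp)$ contains a nonempty set. There exists $\mu\in\Delta_K$ such that $E^\mu\ge1$ on $Q$.}

If $\bp$ has a zero coordinate, then $E^\mu(\bp)\ge1$ for all $\mu$. It therefore suffices to consider $Q_+=Q\cap(0,1]^K$. We have $E^\mu=\sum_j\mu_jE^{e_j}$, and the vector $(E^{e_1}(\bp),\dots,E^{e_K}(\bp))$ takes finitely many values. If the claim fails, then
\[
\max_{\mu\in\Delta_K}\ \min_{\bp\in Q_+}\ \sum_{j=1}^K\mu_jE^{e_j}(\bp)<1.
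\]
By von Neumann's minimax theorem for finite matrix games, there is then a finitely supported probability measure $\rho$ on $Q_+$ such that $\int E^{e_j}\,\mathrm d\rho<1$ for all $j\in\cK$.

Let $m_{i,k}=\rho(\{\bp:p_i\in I_{K,k}\})$. Choose $j$ to minimize $m_{j,K}$, and write $m=m_{j,K}$. We equalize the masses in the last cell by moving the excess to the preceding cell:
\[
m'_{i,k}=m_{i,k}\ \ (k\le K-2),\qquad m'_{i,K-1}=m_{i,K-1}+m_{i,K}-m,\qquad m'_{i,K}=m.
\]
Then
\begin{equation}\label{eq:c}
c:=\sum_{k=1}^K\sum_{i=1}^K\frac{m'_{i,k}}k
=\sum_{k=1}^{K-1}\sum_{i=1}^K\frac{m_{i,k}}k+\frac1{K-1}\sum_{i\ne j}m_{i,K}
=\int E^{e_j}\,\mathrm d\rho<1.
\end{equation}

For small $\varepsilon>0$ and each $k$, choose nonnegative weights $\pi_k$ on the $k$-element subsets of $\cK$ such that
\[
\sum_{V\ni i}\pi_k(V)=d_{K,k}-\varepsilon m'_{i,k},\qquad i\in\cK.
\]
This is possible by Lemma \ref{lem:subsets} for $k<K$, and by setting $\pi_K(\cK)=d_{K,K}-\varepsilon m$ for $k=K$. By (G1) and \eqref{eq:c}, all weights together have mass $\alpha-\varepsilon c$. Draw $\bP$ from $\rho$ with probability $\varepsilon$, let it equal $\bq(\cK,k,V)$ with probability $\pi_k(V)$, and let it equal $(1,\dots,1)$ with the remaining probability. For all $i$ and $k$,
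\[
\p(P_i\le t_{K,k})=t_{K,k}+\varepsilon\sum_{l=1}^k(m_{i,l}-m'_{i,l})\le t_{K,k},
\]
because the sum equals $m-m_{i,K}\le0$ for $k=K-1$ and vanishes otherwise. By Lemma \ref{lem:pvar}, all $P_i$ are p-variables if $\varepsilon$ is small.

If $|V|=k$, then $V$ satisfies \eqref{eq:sc} at $\bq(\cK,k,V)$. This point therefore belongs to $Q$, by Proposition \ref{prop:valid} and (W1). For $S=\cK$, the FDR of $\cG$ is
\[
\p(\bP\in Q)\ge\varepsilon+\alpha-\varepsilon c>\alpha,
\]
a contradiction. This completes Step 4.

\medskip
Steps 3 and 4 give $\cG\subseteq\cD_\mu$. If $\cD_\lambda(\bp)\ne\{\varnothing\}$, then $\bp\in Q$ by (W1), and hence $\cD_\mu(\bp)=\cC(\bp)=\cD_\lambda(\bp)$. Thus, $\cD_\lambda\subseteq\cD_\mu$, and part (i) is proved.

For part (ii), an admissible $\cD_\lambda$ is maximal because every $\cD_\mu$ is valid. Conversely, let $\cD_\lambda$ be maximal, and let a valid $\cG$ weakly dominate it. Part (i) gives $\cG\subseteq\cD_\mu=\cD_\lambda$, and (W2) gives the reverse inclusion. Hence, $\cG=\cD_\lambda$. The last statement follows because the family is finite. \qed

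\subsection{Proof of Theorem \ref{th:adm}}

\begin{enumerate}[(i)]
\item By Theorem \ref{th:rigid} (ii), it suffices to show that $\cD_{e_j}\subseteq\cD_\mu$ implies $\mu=e_j$. Let $p_j=1$ and $p_i=t_{K,K}$ for $i\ne j$. By \eqref{eq:nested}, $g_s(p_i)\ge1/(K-1)$ for $i\ne j$ and $s<K$, so $\cK\setminus\{j\}\in\cC(\bp)$. Since $E^{e_j}(\bp)=1$, this set belongs to $\cD_{e_j}(\bp)$, and hence to $\cD_\mu(\bp)$. Therefore,
\[
1\le E^\mu(\bp)=1-\frac{1-\mu_j}{K-1},
\]
which forces $\mu_j=1$.

\item Write $K=ab$ with integers $a,b\ge2$, and suppose that $\cD_u\subseteq\cD_\mu$. By (G2), $t_{K-1,b-1}>t_{K,b-1}$, so there exists $x\in I_{K,b}$ with $x\le t_{K-1,b-1}$. For this $x$,
\[
g_K(x)=\frac1b,\qquad\text{and}\qquad g_s(x)\ge\frac1{b-1}\ \text{ for all }s<K.
\]
Let $J\subseteq\cK$ be any set with $a$ elements. Since $a+b-1\le K$, there is a set $V\subseteq\cK\setminus J$ with $b-1$ elements. Let $\bp$ equal $t_{K,K}$ on $J$, equal $x$ on $V$, and equal $1$ elsewhere. Then $V\in\cC(\bp)$ and $E^u(\bp)=a/K+(b-1)/b=1$. Hence, $V\in\cD_u(\bp)\subseteq\cD_\mu(\bp)$, which gives $E^\mu(\bp)\ge1$. As $b<K$, this means that
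\[
\sum_{i\in J}w_i^\mu\ge\frac aK.
\]
The average of the left-hand side over all $J$ is $a/K$, so equality holds for every $J$. Since $1\le a<K$, comparing sets that differ in one element shows that all $w_i^\mu$ are equal. Thus, $\mu=u$, and Theorem \ref{th:rigid} (ii) applies.

\item Let $\cG$ be valid and symmetric, and let it weakly dominate $\cD_u$. The set $Q$ in Step 4 above is invariant under permutations. Hence, $\{\mu\in\Delta_K:E^\mu\ge1\text{ on }Q\}$ is convex and invariant under permutations. It is nonempty by Step 4, so it contains $u$. Together with Step 3, this gives $\cG\subseteq\cD_u$, and (W2) gives $\cG=\cD_u$. \qed
\end{enumerate}

\subsection{Proof of Proposition \ref{prop:prime}}

Let $L$ be the least common multiple of $1,\dots,K-1$, and take $n$, $x$ and $y$ from the following table.
\begin{center}
\begin{tabular}{ccccccl}
\hline
$K$ & $L$ & $n$ & $x$ & $y$ & cells & $\lfloor jL/K\rfloor$, $j=1,\dots,K-1$\\
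\hline
$2$ & $1$ & $1$ & $0$ & $1$ & none & $0$\\
$3$ & $2$ & $1$ & $1/4$ & $1/2$ & $2$ & $0,1$\\
$5$ & $12$ & $2$ & $7/36$ & $5/24$ & $3,4$ & $2,4,7,9$\\
$7$ & $60$ & $3$ & $17/120$ & $13/90$ & $5,5,6$ & $8,17,25,34,42,51$\\
\hline
\end{tabular}
\end{center}
In each row, $0\le x<1/K<y\le1/(K-1)$ and $ny+(K-n)x=1$. Hence, there exists $\lambda\in\Delta_K$ with $w_i^\lambda=y$ for $i\le n$ and $w_i^\lambda=x$ for $i>n$. The last column shows that $\lfloor jL/K\rfloor\le jLx$ for $j=1,\dots,K-1$.

Suppose that $E^u(\bp)\ge1$. Let $j$ be the number of coordinates of $\bp$ in $I_{K,K}$, and let $A$ be the contribution of the other coordinates, so that $E^u(\bp)=A+j/K$. If $j\in\{0,K\}$, then $E^\lambda(\bp)=E^u(\bp)$. Otherwise, $L(1-A)$ is an integer not exceeding $jL/K$. It follows that $L(1-A)\le jLx$, and $E^\lambda(\bp)\ge A+jx\ge1$. Thus, $\{E^u\ge1\}\subseteq\{E^\lambda\ge1\}$ and $\cD_u\subseteq\cD_\lambda$.

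To see that both inclusions are strict, place $p_1,\dots,p_n$ in the interior of $I_{K,K}$, place the next $K-1-n$ coordinates in the interiors of the cells $I_{K,k}$ listed in the table, and let $p_K=1$. The reciprocals of the listed numbers sum to $1-ny$. Hence, $E^\lambda(\bp)=1$, whereas $E^u(\bp)=1-n(y-1/K)<1$. By \eqref{eq:nested}, $\{1,\dots,K-1\}\in\cC(\bp)$. This set belongs to $\cD_\lambda(\bp)$ but not to $\cD_u(\bp)$. \qed

\subsection{Proof of Proposition \ref{prop:point}}

Write $E_{\cK}=E^\lambda$. We first show that
\begin{equation}\label{eq:all}
\{1\}\in\cD_\lambda(\bp)\ \text{ and }\ p_1>t_{2,2}\quad\Longrightarrow\quad\cK\in\cD_\lambda(\bp).
\end{equation}
The first condition means that $E_S(\bp)\ge1$ whenever $1\in S$. By the second condition and (G2), $p_1$ contributes $0$ to $E_S(\bp)$ if $|S|\ge2$. Using \eqref{eq:nested} and $h_i^\lambda\le g_{K-1}$, we get $E_T(\bp)\ge E_{T\cup\{1\}}(\bp)\ge1$ for every nonempty $T$ not containing $1$. This proves \eqref{eq:all}.

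Let
\[
A=\{\bp\in[0,1]^K:p_1\le\alpha+t_{2,1},\ \ p_i\le t_{K,1}\text{ for all }i\ge2\}.
\]
Define $G(\bp)=\cK$ if $\bp\in A$ or $\cK\in\cD_\lambda(\bp)$, and $G(\bp)=D(\bp)$ otherwise. Then $D(\bp)\subseteq G(\bp)$ for all $\bp$. The inclusion is strict at the points of $A$ with $p_1>\alpha$, because $E_{\{1\}}(\bp)=0$ and hence $1\notin D(\bp)$ there.

It remains to show that $G$ is valid. If $S$ is nonempty and $S\ne\{1\}$, then $E_S\ge1$ on $A$. Thus, $\FDP_S(G(\bp))\le E_S(\bp)$ for all $\bp$, and the FDR is at most $\alpha$ as in the proof of Proposition \ref{prop:valid}. Now let $S=\{1\}$. If $1\in G(\bp)$, then $p_1\le\alpha+t_{2,1}$. If also $p_1>t_{2,2}$, then $|G(\bp)|\ge2$ by \eqref{eq:all}. Hence,
\[
\E\big[\FDP_{\{1\}}(G(\bP))\big]\le\frac{\p(P_1\le t_{2,2})+\p(P_1\le\alpha+t_{2,1})}2\le\frac{t_{2,2}+t_{2,1}+\alpha}2=\alpha,
\]
where the equality is (G1) for $s=2$. \qed

\end{document}
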